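# A short proof that the supercritical phase of the φ⁴ model is well behaved

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gunaratnam, Panagiotis, Panis and Severo proved that the random cluster representation of the $\varphi^4$ model on $\mathbb Z^d$ satisfies local uniqueness for every $d\ge2$ and $\beta>\beta_c$, uniformly in the boundary condition. We give a short, self-contained proof. A differential inequality shows that, at most temperatures, the two-point function on a large box is close to a matrix of rank one. An induction on scales then transfers order from infinite volume to thin boxes with free boundary conditions, and local uniqueness follows. The proof is the same in all dimensions $d\ge2$ and applies to every nontrivial even single-site measure with super-Gaussian tails.

## 1. Introduction

### 1.1 The theorem

Fix $d\ge2$ and let $\Lambda_n=\{-n,\dots,n\}^d$. For finite $\Lambda\subset\mathbb Z^d$, let $E(\Lambda)$ be the set of nearest-neighbour edges with both endpoints in $\Lambda$, and $\overline E(\Lambda)$ the set of those with at least one. Let $\partial\Lambda$ be the set of vertices outside $\Lambda$ with a neighbour in $\Lambda$.

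Let $\rho\ne\delta_0$ be an even probability measure on $\mathbb R$ with $\int e^{cs^2}d\rho(s)<\infty$ for all $c$. The $\varphi^4$ model is the case $d\rho\propto e^{-gs^4-g's^2}ds$, with $g>0$ and $g'\in\mathbb R$.

We write spins as $\varphi_x=r_x\sigma_x$. Under the *reference measure* all these variables are independent, $\sigma_x$ is a uniform sign, and $r_x$ has the law $\rho_+$ of $|s|$ under $\rho$. For $t,h\ge0$, the spin measure $\langle\cdot\rangle_{\Lambda,t,h}$ has density
$$\frac1{Z_{\Lambda,t,h}}\exp\Big(t\sum_{xy\in E(\Lambda)}\varphi_x\varphi_y+h\sum_{x\in\Lambda}\varphi_x\Big)$$
with respect to the reference measure. We omit $h$ when it is zero. As in [GPPS], set
$$m^*(t)=\lim_{h\downarrow0}\lim_{\Lambda\uparrow\mathbb Z^d}\langle\varphi_0\rangle_{\Lambda,t,h},\qquad \beta_c=\inf\{t\ge0:m^*(t)>0\}.$$
(In [GPPS] the limits are weak limits of measures. This gives the same $m^*$ by Lemma 4 below.)

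A *boundary condition* $\#=(\xi,\mathsf b)$ consists of a partition $\xi$ of $\partial\Lambda$ and an arbitrary $\mathsf b\in[0,\infty)^{\partial\Lambda}$. The random cluster measure $\Psi^\#_{\Lambda,\beta}$ is the probability measure on pairs $(\omega,r)\in\{0,1\}^{\overline E(\Lambda)}\times[0,\infty)^\Lambda$ proportional to
$$2^{\mathrm{cl}^\xi(\omega)}\prod_{e\in\overline E(\Lambda)}e^{-J_e}\big(e^{2J_e}-1\big)^{\omega_e}\prod_{x\in\Lambda}d\rho_+(r_x),\qquad J_{xy}=\beta r_xr_y. \tag{1}$$
Here $r=\mathsf b$ on $\partial\Lambda$, and $\mathrm{cl}^\xi(\omega)$ is the number of open clusters after each class of $\xi$ is identified to a point.

The *local uniqueness event* $U(L)$ is the event that

- some open cluster crosses the annulus $\Lambda_{8L}\setminus\Lambda_L$, and
- any two open paths crossing $\Lambda_{4L}\setminus\Lambda_{2L}$ are connected by an open path in $\Lambda_{8L}\setminus\Lambda_L$.

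**Theorem 1.** *Let $d\ge2$ and $\beta>\beta_c$. For all sufficiently large $L$,*
$$\inf_\#\Psi^\#_{\Lambda_{10L},\beta}[U(L)]\ge1-\exp(-L^{1/4}).$$

In particular the infimum tends to $1$. For $\varphi^4$, this is the main theorem of [GPPS].

### 1.2 Previous proofs

For Bernoulli percolation, the corresponding result goes back to Grimmett and Marstrand [GM]; see [DERST] for a recent proof. For the Ising model in $d\ge3$ it is due to Bodineau [B], and Severo [S] gave a shorter proof. The $\varphi^4$ case was proved in [GPPS] using random tangled currents. Gunaratnam, Krachun, Panagiotis, Panis and Severo [GKPPS] then removed the currents and treated general $\rho$. Theirs is the simplest proof I know of that covers $\varphi^4$.

Both [GPPS] and [GKPPS] proceed in four steps.

1. Construct finite-volume plus states that are regular up to the boundary, and prove that their surface tension is positive, following Lebowitz and Pfister [LP].
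2. Prove a uniqueness theorem for half-space measures, and use it to pass from plus to free boundary conditions. This uses currents in [GPPS] and a Burton–Keane type argument in [GKPPS].
3. For $d=2$, conclude with the Russo–Seymour–Welsh theorem of Köhler-Schindler and Tassion. For $d\ge3$, obtain slab percolation from the Benjamini–Tassion sprinkling argument, a renormalisation, and a stochastic domination for the sprinkled measure.
4. For $d\ge3$, deduce local uniqueness by exploring an annulus layer by layer.

### 1.3 What is new

The contribution of this paper is the proof. We replace steps 1–3 by a direct proof of the following estimate. A *box* is a product of $d$ integer intervals, and its side lengths are their cardinalities.

**Proposition 2.** *Let $\beta>\beta_c$ and $\alpha\in(0,1)$. For all sufficiently large $L$, every box $B$ with all side lengths in $[L^{2/3},9L]$ satisfies*
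$$\langle\sigma_x\sigma_y\rangle_{B,\beta}\ge L^{-\alpha}\qquad\text{for all }x,y\in B.$$

The new argument is in Section 4 and involves only the free two-point function. Ginibre's inequality bounds the $\beta$-derivative of this function from below by a sum of absolute values of its $2\times2$ minors. The function is bounded, so at most temperatures most minors are small. This lets us carry a lower bound from one scale to the next, at the price of a summable increase in $\beta$.

We need no surface tension, half-space measures, currents, superstability estimates, Bernoulli sprinkling, slabs or planar arguments.

Several ideas are borrowed. Lemma 3 is due to Ginibre [Gi], and Section 3 adapts an argument of Lebowitz [L]. Summing a Ginibre-type inequality along paths to bound a $\beta$-derivative is the idea of [LP]. Lemma 8 is a variant of the monotonicity in [GPPS, §4], and the final exploration is the classical one of step 4 (see [Gr1, Lemma 7.89]). All of these are proved below in the form we need.

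We quote only the following two textbook facts, both in Lemma 8.

**(FKG)** [FKG, P]. Let $\mu$ be a probability measure on $[0,\infty)^n$ with a density $I>0$ with respect to a product measure. If $I(r\vee r')I(r\wedge r')\ge I(r)I(r')$ for all $r,r'$, then $\mu[fg]\ge\mu[f]\mu[g]$ for all nonnegative increasing $f,g$.

**(FK)** [Gr2, Theorem 1.16, Lemmas 4.13 and 4.14]. Consider the FK-Ising measure on a finite graph with couplings $J_e\ge0$, that is, with weights $2^{\mathrm{cl}(\omega)}\prod_e(e^{2J_e}-1)^{\omega_e}$. Condition on all edges outside a subgraph $W$. Then the probability that $x$ and $y$ are connected in $W$ is at least the correlation of $\sigma_x$ and $\sigma_y$ in the free Ising model on $W$ with couplings $J$.

## 2. Correlation inequalities

A *monomial* is a finite product of variables $r_x$ and $\sigma_x$, with repetitions allowed. In the next lemma, $t\ge0$ may depend on the edge and the fields may depend on the vertex.

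**Lemma 3 (Ginibre).** *Let $0\le h'\le h$. Let $(r,\sigma)$ and $(r',\sigma')$ be independent, with laws $\langle\cdot\rangle_{\Lambda,t,h}$ and $\langle\cdot\rangle_{\Lambda,t,h'}$. For any monomials $P_1,\dots,P_n$ and any choice of signs,*
$$\mathbb E\prod_i(P_i\pm P_i')\ge0,\qquad\text{where }P_i'=P_i(r',\sigma').$$

*Proof.* With respect to two copies of the reference measure, the joint density is proportional to the exponential of
$$\sum_{xy}t(\varphi_x\varphi_y+\varphi'_x\varphi'_y)+\sum_x\Big(\tfrac{h+h'}2(\varphi_x+\varphi_x')+\tfrac{h-h'}2(\varphi_x-\varphi_x')\Big).$$
The tail condition on $\rho$ allows us to expand the exponential, which reduces the claim to the case $t=h=h'=0$. Now apply repeatedly the identity
$$2(uv\pm u'v')=(u+u')(v\pm v')+(u-u')(v\mp v').$$
By independence, it remains to check that $\mathbb E[(X+X')^i(X-X')^j]\ge0$ when $X$ is a single variable $r_x$ or $\sigma_x$. This expectation vanishes if $j$ is odd, by exchanging $X$ and $X'$. If $j$ is even, $i$ is odd and $X=\sigma_x$, it vanishes by flipping both signs. In all other cases the integrand is nonnegative. ∎

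We use three consequences. Taking $h=h'$ gives Griffiths' inequalities
$$\langle P_1\rangle\ge0,\qquad\langle P_1P_2\rangle\ge\langle P_1\rangle\langle P_2\rangle. \tag{2}$$
Hence expectations of monomials increase with the couplings, the fields and $\Lambda$. We call this *monotonicity*. These facts apply in particular to Ising ferromagnets.

Using $(P_1\mp P_1')(P_2\pm P_2')$ with $h'=0$ gives Lebowitz's inequality, in which only the field is displayed:
$$\langle P_1P_2\rangle_h-\langle P_1P_2\rangle_0\ge\big|\langle P_1\rangle_h\langle P_2\rangle_0-\langle P_2\rangle_h\langle P_1\rangle_0\big|. \tag{3}$$

Finally, take $h=h'=0$ and expand $(\varphi_a-\varphi_a')(\varphi_b+\varphi_b')(\varphi_x\mp\varphi_x')(\varphi_y\pm\varphi_y')$. Odd correlations vanish, so
$$\langle\varphi_a\varphi_b\varphi_x\varphi_y\rangle-\langle\varphi_a\varphi_b\rangle\langle\varphi_x\varphi_y\rangle\ge\big|\langle\varphi_a\varphi_x\rangle\langle\varphi_b\varphi_y\rangle-\langle\varphi_a\varphi_y\rangle\langle\varphi_b\varphi_x\rangle\big|. \tag{4}$$

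From now on we fix $\beta>\beta_c$, and consider only $t\in[0,\beta]$ and $h\in[0,1]$.

**Lemma 4.** *There is $M\ge1$ such that $\langle r_x^4\rangle_{\Lambda,t,h}\le M^2$ for all $\Lambda,x,t,h$.*

*Proof.* By monotonicity we may take $t=\beta$, $h=1$, $x=0$ and $\Lambda=\Lambda_R$. Put $M^2=\int(1+s^4)e^{d\beta s^2+s}d\rho(s)$. Then
$$\langle1+r_0^4\rangle_{\Lambda_R}^{|\Lambda_n|}\le\Big\langle\prod_{x\in\Lambda_{n+R}}(1+r_x^4)\Big\rangle_{\Lambda_{n+R}}\le M^{2|\Lambda_{n+R}|}.$$
The first inequality follows from (2) and monotonicity. The second uses $\sum_{xy}\varphi_x\varphi_y\le d\sum_x\varphi_x^2$ and the bound $Z\ge1$, which is Jensen's inequality. Take $|\Lambda_n|$-th roots and let $n\to\infty$. ∎

Given $r$, the signs form an Ising ferromagnet, so $\langle\sigma_x\sigma_y\mid r\rangle\in[0,1]$. By Cauchy–Schwarz, $\langle\varphi_x\varphi_y\rangle^2\le\langle r_x^2r_y^2\rangle\langle\sigma_x\sigma_y\rangle$. Together with Lemma 4 and (2), this gives
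$$\langle\sigma_x\sigma_y\rangle\ge\big(\langle\varphi_x\varphi_y\rangle/M\big)^2,\qquad\langle\sigma_x\sigma_z\rangle\ge\langle\sigma_x\sigma_y\rangle\langle\sigma_y\sigma_z\rangle. \tag{5}$$

Define the normalised two-point function
$$G(x,y)=G_{\Lambda,t}(x,y)=\langle\varphi_x\varphi_y\rangle_{\Lambda,t}/M\in[0,1].$$
Summing (4) over edges and using $M\ge1$, we obtain our main tool:
$$\partial_tG(a,b)\ge\sum_{xy\in E(\Lambda)}\big|G(a,x)G(b,y)-G(a,y)G(b,x)\big|. \tag{6}$$

## 3. Long-range order in infinite volume

**Lemma 5.** *There are $\beta_0\in(0,\beta)$ and $\theta\in(0,\frac14]$ such that*
$$\lim_{R\to\infty}G_{\Lambda_R,\beta_0}(0,x)\ge4\theta\qquad\text{for all }x\in\mathbb Z^d.$$

*Proof.* For monomials of degree at most two in $r$, let $\langle\cdot\rangle_{t,h}$ be the limit as $\Lambda\uparrow\mathbb Z^d$. Set $\langle\cdot\rangle^0_t=\langle\cdot\rangle_{t,0}$ and $\langle\cdot\rangle_t^+=\lim_{h\downarrow0}\langle\cdot\rangle_{t,h}$. By monotonicity and Lemma 4, these limits exist and are invariant under the symmetries of $\mathbb Z^d$. For any edge $uv$, monotonicity also gives
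$$\frac1{|\Lambda_n|}\,\partial_t\log Z_{\Lambda_n,t,h}=\frac1{|\Lambda_n|}\sum_{xy\in E(\Lambda_n)}\langle\varphi_x\varphi_y\rangle_{\Lambda_n,t,h}\longrightarrow d\,\langle\varphi_u\varphi_v\rangle_{t,h}.$$

Since $0\le\langle\varphi_x\rangle\le M$, we have $0\le\log(Z_{\Lambda,t,h}/Z_{\Lambda,t,0})\le Mh|\Lambda|$ for every $t$. Integrate the $t$-derivative of this logarithm over $[0,\beta]$. By bounded convergence,
$$d\int_0^\beta\big(\langle\varphi_u\varphi_v\rangle_{t,h}-\langle\varphi_u\varphi_v\rangle^0_t\big)\,dt\le Mh.$$
The integrand is nonnegative. Letting $h\downarrow0$, we find that $\langle\varphi_u\varphi_v\rangle^+_t=\langle\varphi_u\varphi_v\rangle^0_t$ for almost every $t$. Fix such a value $t=\beta_0\in(\beta_c,\beta)$ and drop it from the notation. By monotonicity, $m^*=m^*(\beta_0)>0$.

Put $f^+(x)=\langle\sigma_0\varphi_x\rangle^+$, $f^0(x)=\langle\sigma_0\varphi_x\rangle^0$ and $\kappa=\int|s|\,d\rho>0$. Note that $\kappa\le\langle r_x\rangle\le M$ in both states. By (2) and (5),
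$$f^+(x)\ge\kappa\langle\sigma_0\sigma_x\rangle^+\ge\kappa\,(m^*)^4/M^2>0.$$
Apply (3) with $P_1=\sigma_0\varphi_u$ and $P_2=\sigma_0\varphi_v$, for an edge $uv$, and pass to the limit. The left side vanishes, so $f^+(u)f^0(v)=f^+(v)f^0(u)$. Thus $f^0/f^+$ is constant on $\mathbb Z^d$, and its value at the origin is at least $\kappa/M$. Therefore, for all $x$,
$$\langle\varphi_0\varphi_x\rangle^0\ge\kappa f^0(x)\ge\kappa^3(m^*)^4/M^3.\qquad∎$$

Lemma 5 says nothing about how large $R$ must be in terms of $x$. The next section overcomes this, using the lemma at one fixed scale only.

## 4. From infinite volume to thin boxes

When a set appears as an argument of a function, we average over it. For example, $G(a,Q)=|Q|^{-1}\sum_{x\in Q}G(a,x)$.

### 4.1 The two-point function is almost of rank one

Given a box $Q\subset\Lambda$, define
$$D(a,x)=G(a,x)\,G(Q,Q)-G(a,Q)\,G(Q,x).$$

**Lemma 6.** *Suppose that all sides of $Q$ have length at least $w$, and that $G(Q,x)\ge\eta>0$ for all $x\in Q$. Then for every $a\in Q$,*
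$$\frac1{|Q|}\sum_{x\in Q}|D(a,x)|\le\frac{\partial_tG(a,Q)}{\eta^2w}.$$

*Proof.* Every $u:Q\to\mathbb R$ satisfies the Poincaré inequality
$$\frac w{|Q|^2}\sum_{x,y\in Q}|u(x)-u(y)|\le\sum_{xy\in E(Q)}|u(x)-u(y)|. \tag{7}$$
Indeed, join $x$ to $y$ by adjusting the coordinates one after another. If $\ell_i$ is the $i$-th side length, an edge in direction $i$ is used by at most $|Q|\ell_i$ ordered pairs $(x,y)$. Since $d\ge2$, we have $\ell_i\le|Q|/w$, and (7) follows.

Let $m(x)=G(Q,x)\in[\eta,1]$ and $u(x)=G(a,x)/m(x)$. Average (6) over $b\in Q$, keep only the edges of $Q$, and use (7):
$$\begin{aligned}
\partial_tG(a,Q)&\ge\sum_{xy\in E(Q)}m(x)m(y)\,|u(x)-u(y)|\\
&\ge\frac{\eta^2w}{|Q|^2}\sum_{x,y\in Q}|u(x)-u(y)|\\
&\ge\frac{\eta^2w}{|Q|^2}\sum_{x,y\in Q}\big|G(a,x)m(y)-G(a,y)m(x)\big|.
\end{aligned}$$
The average over $y$ of the expression inside the last absolute value is $D(a,x)$. The triangle inequality finishes the proof. ∎

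### 4.2 Induction on scales

Fix $\alpha\in(0,1)$ and an integer $N\ge\theta^{-12/\alpha}$. In particular $N\ge\theta^{-6}$. Put $K=(2N^2)^d$. For $k\ge1$, a *$k$-box* is a box with all side lengths in $[N^k,N^{2k}]$.

Every $(k+1)$-box $Q$ can be partitioned into $k$-boxes $A$ with $|A|\ge|Q|/K$, which we call its *pieces*. To see this, cut each side, of length $\ell$ say, into $j=\lceil\ell/N^{2k}\rceil\le N^2$ intervals of length $\lfloor\ell/j\rfloor$ or $\lceil\ell/j\rceil$. These lengths are at most $N^{2k}$ and at least $\ell/(2N^2)$. They are also at least $N^k$, because either $j=1$ or $\ell/j\ge N^{2k}/2\ge N^k$.

Let $t_k=\beta-\theta^k$. Fix $k_0\ge1$ such that
$$t_{k_0}\ge\beta_0\qquad\text{and}\qquad13K^5\theta^{k_0}\le1. \tag{8}$$
By Lemma 5, we can then fix $R\ge N^{2k_0}$ such that
$$G_{\Lambda_R,\beta_0}(0,x)\ge3\theta\qquad\text{whenever }\|x\|_\infty\le N^{2k_0}. \tag{9}$$

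**Lemma 7.** *Let $k\ge k_0$, let $Q$ be a $k$-box with $Q+\Lambda_R\subset\Lambda$, and let $a\in Q$. For every $t\in[t_k,\beta]$, the function $G=G_{\Lambda,t}$ satisfies:*

*(i) $G(Q,Q)\ge2\theta+\theta^k$;*

*(ii) $G(a,Q)\ge\theta^k$;*

*(iii) $G(a,x)\ge\theta^{3k}$ for at least two thirds of the vertices $x\in Q$.*

*Proof.* For $k=k_0$, (9) and monotonicity give $G\ge3\theta$ on $Q\times Q$, which implies all three claims.

Assume the lemma for $k$. Let $Q$ be a $(k+1)$-box with $Q+\Lambda_R\subset\Lambda$, and let $a\in Q$. By monotonicity, it suffices to prove the three claims for $k+1$ at a single $t\in[t_k,t_{k+1}]$.

The functions $G(a,Q)$ and $G(Q,Q)$ increase with $t$ and take values in $[0,1]$. Also $t_{k+1}-t_k\ge\theta^k/2$. The mean value theorem, applied to their sum, gives a $t\in[t_k,t_{k+1}]$ at which both derivatives are at most $4\theta^{-k}$. We work at this $t$.

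If $x$ lies in the piece $A$, the induction hypothesis gives
$$G(Q,x)\ge G(A,x)/K\ge\eta:=\theta^k/K.$$
So Lemma 6 applies with $w=\theta^{-6k}$. We use it once at our vertex $a$, and once averaged over all vertices of $Q$. With $\delta:=4K^2\theta^{3k}$, we get
$$\frac1{|Q|}\sum_{x\in Q}|D(a,x)|\le\delta,\qquad\frac1{|Q|^2}\sum_{b,x\in Q}|D(b,x)|\le\delta. \tag{10}$$
In particular, $D(a,A)\le K\delta$ and $D(A,A)\le K^2\delta$ for every piece $A$. In each of the three steps below, the final inequality follows from (8).

(i) Since $G(Q,Q)$ is a weighted average of the numbers $G(A,Q)$, some piece $A$ has $G(A,Q)\le G(Q,Q)$. For this piece,
$$G(Q,Q)\big(G(A,A)-G(Q,Q)\big)\le D(A,A)\le K^2\delta.$$
Dividing by $G(Q,Q)\ge\eta$, we obtain
$$G(Q,Q)\ge G(A,A)-K^2\delta/\eta\ge2\theta+\theta^k-4K^5\theta^{2k}\ge2\theta+\theta^{k+1}.$$

(ii) Now let $A$ be the piece containing $a$. Using $G\le1$ and the bound just proved,
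$$G(a,Q)\ge G(a,Q)G(Q,A)=G(a,A)G(Q,Q)-D(a,A)\ge2\theta^{k+1}-4K^3\theta^{3k}\ge\theta^{k+1}.$$

(iii) By (10) and Markov's inequality, $|D(a,x)|\le3\delta$ for at least two thirds of the vertices $x\in Q$. For these $x$,
$$G(a,x)\ge G(a,x)G(Q,Q)\ge\eta^2-3\delta=K^{-2}\theta^{2k}-12K^2\theta^{3k}\ge\theta^{3(k+1)}.\qquad∎$$

### 4.3 Proof of Proposition 2

If $x,y$ are neighbours in a finite set $W$, monotonicity gives
$$\langle\sigma_x\sigma_y\rangle_{W,\beta}\ge c_0:=\big\langle\tanh(\beta r_xr_y)\big\rangle_{\{x,y\},\beta}>0. \tag{11}$$

Let $k$ be the least integer with $N^{2k}\ge9L$, so that $N^k\le3N\sqrt L$. For large $L$ we have $k\ge k_0$ and $N^k+2R\le L^{2/3}$. Hence $B=Q+\Lambda_R$ for some $k$-box $Q$.

Let $a,b\in Q$. By Lemma 7(iii), some $z\in Q$ satisfies both $G_{B,\beta}(a,z)\ge\theta^{3k}$ and $G_{B,\beta}(b,z)\ge\theta^{3k}$. By (5),
$$\langle\sigma_a\sigma_b\rangle_{B,\beta}\ge\theta^{12k}\ge N^{-\alpha k}.$$
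Every vertex of $B$ is joined to $Q$ by a path in $B$ with at most $dR$ edges. So (5) and (11) give, for all $x,y\in B$,
$$\langle\sigma_x\sigma_y\rangle_{B,\beta}\ge c_0^{2dR}\,(3N\sqrt L)^{-\alpha}.$$
This is at least $L^{-\alpha}$ for large $L$. ∎

## 5. Local uniqueness

### 5.1 Comparison with the free spin model

Write $\Psi=\Psi^\#_{\Lambda,\beta}$, with $\#$ arbitrary. Conditioning on a closed edge pushes down the values of $r$ at its endpoints. The next lemma therefore assumes that no edge known to be closed touches $W$.

**Lemma 8.** *Let $W\subset\Lambda$ and $F\subset\overline E(\Lambda)\setminus E(W)$. Let $\zeta\in\{0,1\}^F$ satisfy $\Psi[\omega_F=\zeta]>0$, and suppose that every edge of $F$ with an endpoint in $W$ is open in $\zeta$. Then for all $x,y\in W$,*
$$\Psi[x\leftrightarrow y\text{ in }W\mid\omega_F=\zeta]\ge\langle\sigma_x\sigma_y\rangle_{W,\beta}.$$

*Proof.* Write $\sigma_A=\prod_{v\in A}\sigma_v$ for a set of vertices or an edge $A$. Let $I(r)$ and $[\,\cdot\,]_r$ be the partition function and the expectation of the free Ising model on $W$ with couplings $J_{uv}=\beta r_ur_v$. By (2), each $[\sigma_A]_r$ is nonnegative and increasing in $r$.

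Let $\mu$ be the law of $r_W$ under $\langle\cdot\rangle_{W,\beta}$. Its density with respect to $\rho_+^{\otimes W}$ is proportional to $I$. The derivative
$$\partial_{r_u}\log I=\beta\sum_{v:\,uv\in E(W)}r_v\,[\sigma_u\sigma_v]_r$$
is increasing in $r$, so $I$ satisfies the hypothesis of (FKG).

Given $r$, the configuration $\omega$ is an FK-Ising model. By (FK), the probability that $x\leftrightarrow y$ in $W$, given $r$ and $\omega_F=\zeta$, is at least $f(r):=[\sigma_x\sigma_y]_r$. Note that $\mu[f]=\langle\sigma_x\sigma_y\rangle_{W,\beta}$.

It remains to find the conditional law of $r$. In (1), write
$$2^{\mathrm{cl}^\xi(\omega)}=\sum_\sigma\prod_{e:\,\omega_e=1}\frac{1+\sigma_e}2,$$
where $\sigma$ ranges over the sign configurations on $\Lambda\cup\partial\Lambda$ that are constant on each class of $\xi$. Summing over the edges outside $F$ shows that, given $\omega_F=\zeta$, the density of $r$ with respect to $\rho_+^{\otimes\Lambda}$ is proportional to
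$$Y(r)=\sum_\sigma\ \prod_{e\notin F}e^{J_e\sigma_e}\prod_{e\in F:\,\zeta_e=1}(1+\sigma_e)\sinh J_e\prod_{e\in F:\,\zeta_e=0}e^{-J_e}.$$

Fix $r$ outside $W$. By hypothesis, the last product is then constant. For $e\notin F\cup E(W)$, write $e^{J_e\sigma_e}=\cosh J_e+\sigma_e\sinh J_e$. Expand, and sum over the signs outside $W$. Each product of these signs sums to zero or to a positive constant. Therefore
$$H(r_W):=\frac{Y(r)}{I(r)}=\sum_{A\subset W}c_A(r_W)\,[\sigma_A]_r,$$
where the coefficients $c_A$ are nonnegative and increasing. So $H$ is nonnegative and increasing.

Given $\omega_F=\zeta$ and $r$ outside $W$, the expectation of $f$ is almost surely $\mu[fH]/\mu[H]$. By (FKG), this is at least $\mu[f]$. ∎

### 5.2 Proof of Theorem 1

Take $\Lambda=\Lambda_{10L}$, $\alpha=1/40$ and $w=\lceil L^{2/3}\rceil$, with $L$ large. None of the bounds below depends on $\#$.

**Existence of a crossing.** For $0\le i<\lfloor L/w\rfloor$, consider the disjoint boxes
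$$W_i=\Big([0,8L+1]\times[iw,(i+1)w)\times[0,w)^{d-2}\Big)\cap\mathbb Z^d.$$
Each contains a vertex of $\Lambda_L$ and a vertex outside $\Lambda_{8L}$. Condition on the edges in $E(W_0)\cup\dots\cup E(W_{i-1})$, none of which touches $W_i$. By Lemma 8 and Proposition 2, these two vertices are connected in $W_i$ with conditional probability at least $L^{-\alpha}$. Hence
$$\Psi[\text{no cluster crosses }\Lambda_{8L}\setminus\Lambda_L]\le(1-L^{-\alpha})^{\lfloor L/w\rfloor}\le\exp\big(-\tfrac12L^{1/3-\alpha}\big). \tag{12}$$

**Uniqueness.** Let $\Gamma_j=\{z\in\mathbb Z^d:\|z\|_\infty=j\}$, and fix $x,y\in\Gamma_{2L+1}$. For $2L<j<4L$, let $F_j$ be the set of edges with at least one endpoint in $\Lambda_j$ and none in $\Lambda_{2L}$. Let $\mathcal A_j$ be the event that, using only open edges of $F_j$, both $x$ and $y$ are connected to $\Gamma_{j+1}$ but not to each other. These events decrease with $j$.

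Suppose $j':=j+w+1<4L$. Condition on a configuration $\omega_{F_j}=\zeta$ in $\mathcal A_j$. Choose $u,v\in\Gamma_{j+1}$ connected in $\zeta$ to $x$ and $y$ respectively, and set
$$T=\Lambda_{j'}\setminus\Lambda_{j+1},\qquad W=T\cup\{u,v\}.$$
Then $E(W)\subset F_{j'}\setminus F_j$, and no edge of $F_j$ touches $T$. A vertex of $\Gamma_{j+1}$ has at most one neighbour in $\Lambda_j$, so it lies on at most one edge of $F_j$. For $u$ and $v$ that edge is open, by their choice. Thus Lemma 8 applies to $W$.

The shell $T$ is the union of the $2d$ boxes $\{z\in\Lambda_{j'}:\pm z_i\ge j+2\}$. Their side lengths are $w$ and $2j'+1$, so Proposition 2 applies to them. Two such boxes with different $i$ intersect, so any two vertices of $T$ are linked through at most three of them. Moreover, $u$ and $v$ each have a neighbour in $T$. By Proposition 2, monotonicity, (5) and (11),
$$\langle\sigma_u\sigma_v\rangle_{W,\beta}\ge c_0^2L^{-3\alpha}.$$
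If $u\leftrightarrow v$ in $W$, then $\mathcal A_{j'}$ fails. Lemma 8 therefore gives
$$\Psi[\mathcal A_{j'}]\le(1-c_0^2L^{-3\alpha})\,\Psi[\mathcal A_j].$$
Starting from $j=2L+1$, we can iterate this $\lfloor(2L-2)/(w+1)\rfloor\ge L^{1/3}$ times. Thus
$$\Psi[\mathcal A_{4L-1}]\le\exp\big(-c_0^2L^{1/3-3\alpha}\big). \tag{13}$$

Every path crossing $\Lambda_{4L}\setminus\Lambda_{2L}$ contains a path from $\Gamma_{2L+1}$ to $\Gamma_{4L}$ inside this annulus. So if two open crossings are not connected in $\Lambda_{8L}\setminus\Lambda_L$, then $\mathcal A_{4L-1}$ occurs for some pair $x,y\in\Gamma_{2L+1}$. By (12), (13) and a union bound,
$$\Psi[U(L)^c]\le\exp\big(-\tfrac12L^{1/3-\alpha}\big)+|\Gamma_{2L+1}|^2\exp\big(-c_0^2L^{1/3-3\alpha}\big).$$
Since $\frac13-3\alpha=\frac{31}{120}>\frac14$, the right side is at most $\exp(-L^{1/4})$ for large $L$. ∎
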